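\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Almost graded isomorphisms]{Almost graded isomorphisms between Leavitt algebras and their matrix rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrams, \'Anh and Pardo proved that the Leavitt algebra $L_n$ is isomorphic to $\M_d(L_n)$ exactly when $\gcd(d,n-1)=1$, while a graded isomorphism exists only when $d$ divides a power of $n$. We show that whenever the two algebras are isomorphic, there is for every $\eps>0$ an isomorphism which changes the degree of each monomial of length $k$ by at most $1+\eps k$. Neither term of this bound can be dropped. This is a case of a general classification: over any field, matrix rings over the Leavitt path algebras of two primitive graphs are almost graded isomorphic if and only if their pointed $K_0$-groups are isomorphic and the graphs have the same zeta function.
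\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $n\geq 2$. The Leavitt algebra $L_n$ has generators $x_1,\dots,x_n,y_1,\dots,y_n$ and relations $x_iy_j=\delta_{ij}$, $\sum_j y_jx_j=1$. Leavitt \cite{Le} showed that $L_n\cong \M_d(L_n)$ forces $\gcd(d,n-1)=1$. The converse is the main theorem of Abrams, \'Anh and Pardo \cite[Theorem 4.14]{AAP}. Other constructions of the isomorphism appear in \cite{DM} and \cite{Go}.

The algebra $L_n$ is $\Z$-graded, and $\M_d(L_n)$ is graded entrywise. By \cite[Proposition 6.3]{AAP}, a graded isomorphism exists only if $d$ divides a power of $n$. So every isomorphism $L_5\to\M_3(L_5)$, for example, must change some degrees. With $\deg x_i=1$, it was asked in \cite{AAP} whether the images of the $x_i$ can always be given degree at most $2$, and Khanh and Thanh \cite{KT} recently proved that they can. Their bound allows a product of $k$ generators to reach degree $2k$, and it does not control the inverse map. The following question remains.

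\begin{center}
How nearly can an isomorphism $L_n\to \M_d(L_n)$ preserve the grading?
\end{center}

We show that for every $\eps>0$ some isomorphism changes the degree of each monomial of length $k$ by at most $1+\eps k$, while its inverse changes degrees by at most $\eps k+O(1)$. In particular, on any prescribed finite set of homogeneous elements the degrees can be kept within $1$ of their correct values.

Our main result, Theorem \ref{Main}, identifies all situations of this kind among primitive graphs $E,F$. Isomorphisms $\M_d(L_K(E))\to\M_{d'}(L_K(F))$ with these bounds exist for every $\eps>0$ if and only if the pointed $K_0$-groups are isomorphic and
$$\det(I-tA_E)=\det(I-tA_F),$$
where $A_E$ and $A_F$ are the adjacency matrices.

This classification lies between two known ones. If the gradings are ignored, then the pointed $K_0$-group and the single number $\det(I-A_E)$ determine the algebra. That theorem is due to Abrams, Louly, Pardo and Smith \cite{ALPS}, and rests on work of Franks \cite{Fr} and Huang \cite{Hu}. For exactly graded isomorphisms, Hazrat \cite{Ha} conjectured that the graded $K_0$-group is a complete invariant. Bilich and Dor-On \cite{BD} disproved this, using the example of Kim and Roush \cite{KR}. Our theorem shows that for primitive graphs the conjecture holds up to an error $1+\eps k$, and that a much smaller invariant then suffices.

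The proof uses polynomial matrices and their positive row and column operations, as in \cite{BW}. It also uses the loop removal of Boyle, Buzzi and G\'omez \cite{BBG} and Krieger's dimension group \cite{Kr}. Its starting point is that a long edge of a weighted graph can be made arbitrarily longer by changing many other long edges by one unit each (Section \ref{long}). It follows that long edges hardly matter, and that the remaining structure can be rearranged at will (Section \ref{samedet}). Sections \ref{maintheorem} and \ref{applications} contain the main theorem and its applications. In Section \ref{bounded} we show that the bound is optimal.

\section{Notation and basic concepts}\label{basics}

Throughout, $K$ is any field and $0\in\N$. A finite graph $E$ is \emph{primitive} if some power of $A_E$ is positive and $E$ is not a single loop. We refer to \cite{AAS} for the Leavitt path algebra $L_K(E)$. The algebra $\M_d(L_K(E))$ is spanned by the \emph{monomials} $\alpha\beta^*e_{ij}$, where $\alpha,\beta$ are paths with the same range and $e_{ij}$ is a matrix unit. Such a monomial has \emph{degree} $|\alpha|-|\beta|$ and \emph{length} $|\alpha|+|\beta|$. The graph with one vertex and loops $y_1,\dots,y_n$ gives $L_n$, with $x_i=y_i^*$. Our degree is the negative of that in \cite{AAP}, which does not affect the next definition.

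\begin{definition}
A homomorphism $\Phi:\M_d(L_K(E))\to\M_{d'}(L_K(F))$ is \emph{$(\kappa,\eps)$-graded} if, for every monomial $u$ of length $k$, each nonzero homogeneous component of $\Phi(u)$ has degree within $\kappa+\eps k$ of $\deg u$.
\end{definition}

Let $M$ be a square matrix over $\N[[t]]$, indexed by a finite set of \emph{letters}. We regard each term $t^j$ of $M_{ab}$, counted with multiplicity, as an edge from $a$ to $b$ of \emph{weight} $j$. We call $M$ a \emph{system} if no row is zero and every closed path has positive total weight. A system is \emph{finite} if its entries are polynomials. Inequalities between series are meant coefficientwise.

The \emph{rule} of $a$ is the formal sum $M_a=\sum_b M_{ab}\,b$, and we write $a\to M_a$. The \emph{relator} of $a$ is $a-M_a$, which is a row of $I-M$. For finite $M$, let $\BF(M)$ be the free abelian group on the letters modulo the rows of $I-M(1)$. A graph $E$ gives the system $tA_E$. We have $K_0(L_K(E))\cong\BF(tA_E)$, with $[1]$ corresponding to the sum of the vertices \cite{AAS}.

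\begin{definition}
An \emph{equivalence} between finite systems is a finite sequence of the following moves and their inverses.
\begin{enumerate}
\item Add a letter, with any nonzero rule, which no edge enters.
\item \emph{Slide} an edge: for $b\neq a$, replace a term $t^jb$ in the rule of $a$ by $t^jM_b$. This replaces $I-M$ by $(I+t^je_{ab})(I-M)$.
\item \emph{Reweight}: change some positive weights $j$ to positive weights $j'$.
\end{enumerate}
A reweighting has cost $\max|\log(j'/j)|$, and the other moves have cost zero. The cost of an equivalence is the sum of the costs of its moves. We write $\cost(M,M')$ for the infimum of the costs of equivalences from $M$ to $M'$.
\end{definition}

Each move induces an isomorphism of the groups $\BF$ which fixes the common letters. Moves (1) and (2) preserve $\det(I-M)$.

\begin{lemma}\label{moves}
Each of the following changes of a finite system $M$ is a composite of moves {\rm (1)}, {\rm (2)} and their inverses.
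\begin{enumerate}
\item[(a)] Replacing the rule of $a$ by any polynomial rule $w\geq 0$ congruent to it modulo the $\Z[t]$-span of the relators of the other letters.
\item[(b)] Eliminating a letter without loops, by substituting its rule for it.
\item[(c)] A \emph{dual slide}: replacing $I-M$ by $(I-M)(I+t^je_{cb})$, where $b\neq c$, $t^j\leq M_{cb}$ and $M_c\neq t^jb$.
\item[(d)] An \emph{in-splitting} along $0\neq h\leq M_{cc}$: adding a letter $c'$, and giving both $c$ and $c'$ the rule $M_c-hc+hc'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $w-M_a=\sum_{b\ne a}p_b(b-M_b)$, and choose $D$ greater than all $\deg p_b$. Replace $t^jb$ by $t^jM_b$ for as long as there is such a term with $b\neq a$ and $j<D$. This terminates because closed paths have positive weight. It defines a $\Z$-linear map which kills $w-M_a$. Hence $w$ and $M_a$ slide to the same rule.

(b) Slide every edge which enters the letter, and then delete it.

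(c) Add $c'\to M_c-t^jb$ and replace the rule of $c$ by $c'+t^jb$. Then eliminate $c$ and rename $c'$ as $c$.

(d) Add $c'\to M_c$. Using (a), replace the rule of $c$ by $c'$, then $hc$ by $hc'$ in the rule of $c'$, and finally the rule of $c$ by that of $c'$.
\end{proof}

The next fact is standard; compare \cite{Fr}, \cite{Hu}. Cokernels are taken with respect to rows.

\begin{lemma}\label{SL}
Let $B,B'\in\M_N(\Z)$ have equal determinants, and let $\varphi$ be an isomorphism between their cokernels. If the cokernels can be generated by $k<N/2$ elements, then $UBV=B'$ for some $U,V\in \mathrm{SL}_N(\Z)$ such that $V$ induces $\varphi$.
\end{lemma}
\begin{proof}
By the Smith normal form, each generating $N$-tuple of the cokernel is $\mathrm{GL}_N(\Z)$-equivalent to one with at most $k$ nonzero entries. If $g,g'$ are generating $k$-tuples, elementary operations carry $(g,0,0)$ to $(g,g',0)$ and then to $(0,g',0)$. A zero coordinate lets us adjust the determinant. So $\mathrm{SL}_N(\Z)$ is transitive on generating $N$-tuples, and some $V\in\mathrm{SL}_N(\Z)$ induces $\varphi$.

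Now $BV$ and $B'$ have the same row lattice, so $UBV=B'$ for some $U\in \mathrm{GL}_N(\Z)$. If $\det B\neq 0$ then $\det U=1$. Otherwise a zero row of the Hermite normal form lets us adjust the sign of $\det U$.
\end{proof}

\section{Perturbations by long edges}\label{long}

\begin{definition}
A system $M$ with positive weights is \emph{primitive} if it is strongly connected, the weights of its closed paths have greatest common divisor $1$, and $M(\theta)$ converges and has spectral radius greater than $1$ for some $\theta\in(0,1)$. Its \emph{growth} $\lambda(M)>1$ is defined by the condition that $M(1/\lambda(M))$ has spectral radius $1$. Thus $1/\lambda(M)$ is the least positive zero of $\det(I-M)$.

Let $M$ be a finite system with positive weights. A \emph{reservoir} in $M$ consists of a primitive subsystem $C$, on a set $A$ of letters, and for each $a\in A$ a \emph{spare edge} of $M$ which is not in $C$ and leads from $a$ into $A$. We call $M$ \emph{good} if it has a reservoir which uses all its letters.
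\end{definition}

\begin{lemma}\label{good}
Let $E$ be a primitive graph and $N>|E^0|$. Without reweighting, $tA_E$ is equivalent to a good system $M$ with $N$ letters in which no spare edge is a loop. The entries of $M(1)$ can all be made larger than any given number.
\end{lemma}
\begin{proof}
Eliminate letters until each has a loop. If only one letter remains, it has at least two loops, and we in-split along one of them. Now a slide decreases no entry of $M(1)$. By strong connectivity, repeated slides make all the entries as large as we like. In-splitting along a single loop then adds a letter, and each letter still has a loop. Alternating these steps, we reach $N$ letters with all entries large.

For each $a$ in turn, choose an edge $e$ from $a$ to some $b\neq a$, and two loops $p,q$ at $b$. Three slides turn the paths $epq$ and $eqp$ into parallel edges of equal weight. Declare one of them spare. The edges which are not spare form a primitive system.
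\end{proof}

Fix a reservoir $C$ in $M$, and a number $\nu$ with $1<\nu<\lambda(C)$. A matrix $X\in \M_A(\Z[t])$ is \emph{$L$-small} if it is divisible by $t^L$ and every coefficient of $t^j$ in it has absolute value at most $\nu^j$. The matrix $M+X$ may have negative coefficients, so we represent it by a larger system.

A \emph{model} of $M+X$ has the letters of $M$ and a new letter $\hat a$ for each $a\in A$. The letters outside $A$ keep their rules, and for $a\in A$ the rules are
$$a\to C_a+\hat a,\qquad \hat a\to W_a.$$
Here $W_a\geq 0$ is required to be congruent to $M_a+X_a-C_a$ modulo the \emph{reservoir relators} $c-C_c-\hat c$, $c\in A$. Modulo these relators, the relator of $\hat a$ is row $a$ of $I-M-X$. Each $W_a$ is divisible by $t$, so closed paths in a model have positive weight.

By Lemma \ref{moves}, any two models of $M+X$ are equivalent at cost zero. If $X\geq 0$, they are also equivalent at cost zero to $M+X$ itself.

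\begin{lemma}\label{shift}
There is $L_0$, depending only on the reservoir and $\nu$, such that the following hold for $L\geq L_0$.
\begin{enumerate}
\item If $X$ is $L$-small, then $M+X$ has a model.
\item If $X,X'$ are $L$-small and $X(1)=X'(1)$, then some models of $M+X$ and $M+X'$ differ by a reweighting of cost at most $1/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\lambda=\lambda(C)$. By the Perron--Frobenius theorem, the coefficient of $t^i$ in each entry of $(I-C)^{-1}$ is asymptotic to a positive multiple of $\lambda^i$. Let $t^pb$ be the spare edge at $a$, and put $v=t^pb+X_a$.

The row $X_a(I-C)^{-1}$ vanishes below degree $L$, and in degree $i$ its coefficients are $O(\lambda^i\sum_{j\geq L}(\nu/\lambda)^j)$. Hence $v(I-C)^{-1}\geq 0$ when $L$ is large. Let $y$ be the part of this row in degrees at most $\deg v$. Then $v-y(I-C)$ vanishes in those degrees and agrees with $yC$ in higher ones, so it is nonnegative. Since $y(I-C)$ is congruent to $\sum_c y_c\hat c$, the row $v$ is congruent to a nonnegative rule. Add the remaining edges of $M_a-C_a$ to obtain $W_a$.

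(2) The matrix $Y=(X-X')/(1-t)$ is polynomial and divisible by $t^L$, and its coefficients in degree $j$ are $O(\nu^j)$. Write $Y=Y^+-Y^-$ in positive and negative parts, and put
$$X_0=X-Y^+-tY^-=X'-tY^+-Y^-.$$
By (1), applied with a slightly larger $\nu$, the matrix $M+X_0$ has a model. Adding the rows of $Y^++tY^-$ to the rules of the letters $\hat a$ gives a model of $M+X$. Adding those of $tY^++Y^-$ gives a model of $M+X'$. These two differ by changes of one unit in weights which are at least $L$.
\end{proof}

\begin{proposition}\label{lift}
Let $M$ be a good system with $N$ letters. Suppose that $P,P'\in\M_N(\N)$ and $U,V\in\mathrm{SL}_N(\Z)$ satisfy
$$U(I-M(1)-P)V=I-M(1)-P'.$$
For all large $L$ there is an equivalence from $M+t^LP$ to $M+t^LP'$, of cost at most $1/L$, whose map on $\BF$ is induced by $V$.
\end{proposition}
\begin{proof}
Put $\tau=t^L$. Write $U$ and $V$ as products of matrices $I\pm e_{ab}$ with $a\neq b$, and replace each factor by $I\pm\tau e_{ab}$. Apply these factors one at a time to $I-M-\tau P$. Every matrix obtained has the form $B=I-M-X$, where $X$ is divisible by $\tau$ and has coefficients bounded independently of $L$. So $X$ is $L$-small for large $L$, and the last $X$ satisfies $X(1)=P'$. By Lemma \ref{shift}(2), it suffices to realize each step on models at cost zero, with the expected map on $\BF$.

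Left multiplication by $I\pm\tau e_{ab}$ changes the relator of $\hat a$ by a multiple of the relator of $\hat b$, modulo the reservoir relators. So Lemmas \ref{shift}(1) and \ref{moves}(a) apply.

On the right it is enough, by reversibility, to treat $I-\tau e_{ab}$. The matrix $B'=B(I-\tau e_{ab})$ expresses the rows of $B$ in the basis given by $a'=a+\tau b$ and $c'=c$ for $c\ne a$. Put $C'_c=\sum_z C_{cz}z'$. Starting from a model for $B$, proceed in three steps.

(i) By Lemma \ref{shift}(1), each $W_c-\tau C_{ca}b$ is congruent to a rule $\tilde W_c\geq 0$. Add letters $\tilde c\to\tilde W_c$, replace the rule of each $\hat c$ by $\tilde c+\tau C_{ca}b$, and eliminate the letters $\hat c$. Now $c\to C_c+\tau C_{ca}b+\tilde c$ for all $c$.

(ii) Add $a'\to a+\tau b$, and use it to rewrite these rules as $c\to C'_c+\tilde c$. The letter $a$ now has no loops. Eliminating it gives $a'\to C'_a+\tilde a+\tau b$.

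(iii) Add $\hat a'\to\tilde a+\tau b$, and replace the rule of $a'$ by $C'_a+\hat a'$. Write $\hat c'=\tilde c$ for $c\neq a$. We now have the reservoir rules $c'\to C'_c+\hat c'$. Modulo their relators and that of $\hat a'$, the relator of each $\tilde c$ is row $c$ of $B'$. So if $B'=I-M-X'$, the rule of $\tilde a$ is congruent to row $a$ of $M+X'-\tau e_{ab}-C$ in the new basis. By Lemma \ref{shift}(1) we may replace it by a nonnegative rule in the letters $c',\hat c'$. Then eliminate $\tilde a$.

The result is a model for $B'$. In $\BF$ the class of $a$ has become $a'-b$, as required.
\end{proof}

\section{Systems with the same determinant}\label{samedet}

{\bf Throughout this section, $E$ and $F$ are primitive graphs with}
$$\det(I-tA_E)=\det(I-tA_F)=\Delta(t),\qquad \BF(tA_E)\cong\BF(tA_F)\cong G.$$
Fix $N>2\max(|E^0|,|F^0|)$, and let $\mathcal S$ be the set of good systems with at least $N$ letters.

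The systems through which we pass from $E$ to $F$ will have various groups $\BF$. We compensate for this with very long edges. A \emph{correction} of $M\in\mathcal S$ is a matrix $P$ over $\N$ such that $I-M(1)-P$ has cokernel isomorphic to $G$ and determinant $\Delta(1)$. Corrections exist by the last assertion of Lemma \ref{good}. Given corrections $P,P'$ of $M,M'\in\mathcal S$, put
$$\rho(M,M')=\min\Bigl\{1,\ \limsup_{L\to\infty}\ \cost(M+t^LP,\,M'+t^LP')\Bigr\}.$$

\begin{lemma}\label{rho}
The function $\rho$ is a pseudometric, independent of the corrections. If $M'$ is obtained from $M$ by slides, dual slides and in-splittings, then $\rho(M,M')=0$.
\end{lemma}
\begin{proof}
Independence follows from Lemma \ref{SL} and Proposition \ref{lift}, and the triangle inequality is then clear. The operations which lead from $M$ to $M'$ turn $M+t^LP$ into $M'+t^LP'(t)$, for a fixed polynomial matrix $P'(t)\geq 0$. The matrix $P'(1)$ is a correction of $M'$, and reweighting to $M'+t^LP'(1)$ costs $O(1/L)$.
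\end{proof}

We write $[M]$ for the image of $M$ in the metric completion of $(\mathcal S,\rho)$.

Call a primitive system \emph{rich} if every letter emits infinitely many edges. For primitive systems on a common set of letters, $M_k\to M$ means that $M_k$ converges to $M$ coefficientwise and $\lambda(M_k)\to\lambda(M)$. For instance, the truncations $M_{<L}$, formed by the edges of weight less than $L$, converge to $M$. We write $M+Q$ for $M$ together with a collection $Q$ of further letters and edges.

\begin{lemma}\label{tail}
Let $M$ be rich and $\eps>0$. There are $L$ and $\Lambda>\lambda(M)$ such that $M_{<L}$ is good and the following holds. Let $M'$ be a finite system on the same letters, with $M'_{<L}=M_{<L}$ and $\lambda(M')<\Lambda$. Then
$$\rho(M'+Q,\,M_{<L}+Q)<\eps$$
for every $Q$ such that $M_{<L}+Q\in\mathcal S$.
\end{lemma}
\begin{proof}
Put $\delta=\eps/2$. Choose a primitive truncation $C$ of $M$ and numbers $\Lambda,\nu$ with
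$$\lambda(M)<\Lambda<\nu^{1+\delta},\qquad \nu<\lambda(C).$$
Since $M$ is rich, we can choose spare edges for $C$. Take $L$ so large that $M_{<L}$ contains this reservoir, and put $T=M'-M_{<L}$.

Suppose that any two letters are joined in $C$ by a path of weight at most $p$. Then the coefficient of $t^j$ in an entry of $T$ is at most $\Lambda^{j+p}$, since otherwise $\lambda(M')\geq\Lambda$. Change each weight $j$ in $T$ to $\lceil(1+\delta)j\rceil$. This costs at most $\delta+1/L$, and the result is $L$-small if $L$ is large. The matrix $t^{L'}T(1)$ is also $L$-small for all large $L'$.

Let $P$ be a correction of $M'+Q$. Lemma \ref{shift}(2) gives
$$\cost\bigl(M'+Q+t^{L'}P,\ M_{<L}+Q+t^{L'}(P+T(1))\bigr)\leq \delta+2/L,$$
and $P+T(1)$ is a correction of $M_{<L}+Q$. The required size of $L$ does not depend on $M'$ or $Q$.
\end{proof}

\begin{corollary}\label{limit}
$\mbox{ }$
\begin{enumerate}
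\item Every rich system $M$ with at least $N$ letters determines a point $[M]$ such that $[M_k]\to[M]$ whenever the $M_k$ are finite and $M_k\to M$.
\item Let $M_k\to M$ be rich systems. If $M_k+Q_k$ and $M+Q_k$ are rich and have at least $N$ letters, then $\rho([M_k+Q_k],[M+Q_k])\to 0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma \ref{tail} shows that every sequence as in (1) is Cauchy. Interlacing two sequences shows that their limits agree.

For (2), take $L$ from Lemma \ref{tail} and fix a large $k$. For large $j$ the system $M_{<L}+(Q_k)_{<j}$ is good, because each new letter emits infinitely many edges of $Q_k$. Both $(M_k+Q_k)_{<j}$ and $(M+Q_k)_{<j}$ lie within $\eps$ of it. Now let $j\to\infty$.
\end{proof}

We next describe $[M]$ by a list of power series. A list $(g_1,\dots,g_r;f)$ in $t\N[[t]]$ is \emph{admissible} if $f$ is a rich system with one letter, of growth $\lambda$ say, and each $g_i$ converges beyond $1/\lambda$ and satisfies $g_i(1/\lambda)<1$.

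Put $s_k=t^k/(1-t)$. A \emph{satellite} $S_k(g)$ at a letter $x$ is a new letter with loops $g$, joined to $x$ by the edges $s_k$ in each direction. Let $\St_k(g_1,\dots,g_r;f)$ consist of a letter $x$ with loops $f$, together with the satellites $S_k(g_i)$. This is a rich system. An admissible list with $r+1\geq N$ \emph{represents} a point $\xi$ if
$$[\St_k(g_1,\dots,g_r;f)]\to\xi\qquad\text{as } k\to\infty.$$
The order of the $g_i$ plays no role here.

Let $M=M^{(0)}$ be rich, with letters $c_1,\dots,c_r,x$. Define $g_i$ and $M^{(i)}$ by
$$M^{(i-1)}=\begin{pmatrix} g_i&\beta\\ \alpha&D\end{pmatrix},\qquad M^{(i)}=D+\frac{\alpha\beta}{1-g_i},$$
where the first row belongs to $c_i$. Write $M^{(r)}=(f)$, and call $(g_1,\dots,g_r;f)$ the \emph{return list} of $M$. A proper principal submatrix of an irreducible nonnegative matrix has smaller spectral radius. Hence $g_i(1/\lambda(M))<1$, each $M^{(i)}$ is rich with growth $\lambda(M)$, and the return list is admissible. Moreover
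\begin{equation}\label{det}
\det(I-M)=(1-f)\prod_i(1-g_i).
\end{equation}

\begin{proposition}\label{star}
If $M$ is rich and has at least $N$ letters, then its return list represents $[M]$.
\end{proposition}
\begin{proof}
Fix $i$, and let $Q_k$ consist of the satellites $S_k(g_j)$, $j<i$, at $x$. It suffices to show that the distance from $[M^{(i-1)}+Q_k]$ to $[M^{(i)}+S_k(g_i)+Q_k]$ tends to zero.

Add to $M^{(i-1)}$ the edges $s_k$ from $x$ to $c_i$ and from $c_i$ to $x$, and call the result $M_k$. Then $M_k\to M^{(i-1)}$. With $\mathbf x$ the unit column vector at $x$, put
$$M'_k=M^{(i)}+\frac{s_k(\alpha\mathbf x^T+\mathbf x\beta)}{1-g_i}.$$
Then $M'_k\to M^{(i)}$. By Corollary \ref{limit}(2), we need only show that for each $k$,
\begin{equation}\label{unroll}
[M_k+Q_k]=[M'_k+S_k(g_i)+Q_k].
\end{equation}

In $I-(M_k+Q_k)$, add $\alpha_a/(1-g_i)$ times row $c_i$ to row $a$, for each letter $a$ of $M^{(i)}$. Then add $\beta_b/(1-g_i)$ times column $c_i$ to column $b$, for each letter $b$ of $M^{(i)}$. This produces the system on the right of \eqref{unroll}. So the two systems have the same determinant and growth.

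Now truncate $M_k+Q_k$ below degree $m$. Perform the same operations with the truncated $\alpha,\beta,g_i$, and with $1+g_i+\dots+g_i^m$ in place of $1/(1-g_i)$. The row operations consist of $m+1$ rounds of slides of edges entering $c_i$. The column operations consist of $m+1$ rounds of dual slides of edges leaving $c_i$. As $m\to\infty$, the finite systems before and after these operations converge to the two systems in \eqref{unroll}. Lemma \ref{rho} and Corollary \ref{limit}(1) give the equality.
\end{proof}

The next lemma is the loop removal of \cite{BBG} in our setting. It is based on the identity $1-h-h'=(1-h)(1-h'/(1-h))$.

\begin{lemma}\label{split}
Suppose that $(g_1,\dots,g_r;f)$ represents $\xi$, and that one of its series equals $h+h'$ with $h,h'\geq 0$ nonzero. Replace that series by $h'/(1-h)$, and adjoin $h$ to the $g_i$. The new list represents $\xi$, and has the same product \eqref{det}.
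\end{lemma}
\begin{proof}
Evaluation at $1/\lambda(f)$ shows that the new list $(\tilde{\mathbf g};\tilde f)$ is admissible. In-split $\St_k(g_1,\dots,g_r;f)$ along $h$ to get a rich system $M_k$. By passing to truncations we see that this does not change the point in the completion, so $[M_k]\to\xi$.

Order the letters of $M_k$ with the new letter first and $x$ last. Its return list is then $(\tilde{\mathbf g};f_k)$, where $f_k\to\tilde f$. By Proposition \ref{star}, $[\St_m(\tilde{\mathbf g};f_k)]\to[M_k]$ as $m\to\infty$. By Corollary \ref{limit}(2), the distance from $[\St_m(\tilde{\mathbf g};f_k)]$ to $[\St_m(\tilde{\mathbf g};\tilde f)]$ tends to zero as $k\to\infty$, uniformly in $m$. Hence $[\St_m(\tilde{\mathbf g};\tilde f)]\to\xi$.
\end{proof}

We refer to this operation as \emph{splitting off} $h$.

\begin{proposition}\label{cheap}
Every isomorphism $\varphi:\BF(tA_E)\to\BF(tA_F)$ is induced by equivalences of arbitrarily small cost.
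\end{proposition}
\begin{proof}
Use Lemma \ref{good} to replace the graphs by good systems $M_E,M_F$ with $N$ letters, each letter having at least two loops.

For each letter $a$ of $M_E$ in turn, let $t^jb$ be its spare edge and let $t^p$ be a reservoir loop at $b$. Add $t^j(1+t^p+\dots+t^{mp})$ times the relator of $b$ to that of $a$. This is a sequence of slides. As $m\to\infty$ the results converge to a rich system, with determinant $\Delta$, which determines the point $[M_E]$. By Proposition \ref{star}, this point is represented by a list $(g_1,\dots,g_{N-1};f)$ of nonzero series with product \eqref{det} equal to $\Delta$. The same holds for $[M_F]$. We shall make the two lists equal by Lemma \ref{split}.

Let $\lambda$ be the common growth. Choose $1<\mu<\nu<\lambda$ such that $g_i(1/\mu)<1$ for all $g_i$ in both lists. This inequality is inherited by both series produced by splitting a $g_i$.

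In either list, write $1-f=\prod_{j\geq1}(1-t^j)^{o_j}$. The only zero of $1-f$ in the disc $|t|\leq 1/\lambda$ is the simple zero $1/\lambda$. Taking the logarithmic derivative gives $\sum_{j\mid m}jo_j\sim\lambda^m$, and so $o_j\sim\lambda^j/j$. Fix $L$ such that, for both lists and all $j\geq L$,
$$o_j\geq 2\lceil\nu^j\rceil\qquad\text{and}\qquad \nu^j>N\mu^j.$$
We now change each list in three steps.

(i) As long as some series is neither a single term $t^p$ nor divisible by $t^L$, split off from it one term $t^p$ of lowest degree. This lowers its lowest coefficient by one and creates no lower terms, so the process ends. Then $f$ is divisible by $t^L$, and its coefficient of $t^j$ is $o_j$ for $L\leq j<2L$. Each $g_i$ is either $t^p$ with $p<L$, or is divisible by $t^L$. Call the latter series \emph{long}. There are fewer than $N$ long series, and their coefficients of $t^j$ are at most $\mu^j$. For $p<L$, the number of series equal to $t^p$ is the exponent of $1-t^p$ in the product expansion of $\Delta$. It is therefore the same in both lists.

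(ii) Split off $u=\sum_{L\leq j<2L}\lceil\nu^j\rceil t^j$ from $f$. Since $f\geq 2u$, the new $f$ is at least $u/(1-u)$. Every $j\geq L$ is a sum of integers in $[L,2L)$, so the new $f$ has coefficient at least $\nu^j$ in each degree $j\geq L$.

(iii) Now $f$ exceeds the sum of the long series obtained in step (i) from the \emph{other} list. Split these off from $f$ one at a time, which is possible because $(f-h)/(1-h)\geq f-h$.

The two lists now have the same series $g_i$. By \eqref{det} they also have the same $f$. Hence $\rho(M_E,M_F)=0$. The zero matrix is a correction of both systems, so $\cost(M_E,M_F)=0$.

Take an equivalence of small cost, and let $\varphi_0$ be its map on $\BF$. By Lemma \ref{SL} and Proposition \ref{lift} with $P=P'=0$, the automorphism $\varphi_0^{-1}\varphi$ is induced by self-equivalences of $M_E$ of arbitrarily small cost. Compose the two.
\end{proof}

\section{The main theorem}\label{maintheorem}

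To pass from equivalences to algebras we use groupoids. For a finite system $M$, let $M^\infty$ be the space of infinite paths, with shift $\sigma$, and let
$$\mathcal G_M=\{(\alpha\omega,\,|\alpha|-|\beta|,\,\beta\omega)\}$$
be the groupoid of the underlying graph. The weight of the displayed element is the weight of $\alpha$ minus that of $\beta$. For a graph $E$ we call this the degree. Let $\mathcal R=\N\times\N$ and $\mathcal R_d=\{1,\dots,d\}^2$ be the full equivalence relations. Then $\M_d(L_K(E))$ is the Steinberg algebra of $\mathcal G_E\times\mathcal R_d$, graded by the degree, and its monomials are the characteristic functions of the basic compact open bisections \cite{CS}. So an isomorphism of these groupoids gives a $*$-isomorphism of the algebras which, along with its inverse, sends monomials to sums of monomials. We call such an isomorphism \emph{monomial}.

\begin{proposition}\label{round}
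Let $E,F$ be primitive graphs and $\eps>0$. Suppose that some equivalence from $tA_E$ to $tA_F$ has sufficiently small cost, in terms of $E$ and $\eps$, and sends $d[1]$ to $d'[1]$. Then there is a $(1,\eps)$-graded monomial isomorphism $\M_d(L_K(E))\to\M_{d'}(L_K(F))$ whose inverse is $(\kappa,\eps)$-graded for some $\kappa$.
\end{proposition}
\begin{proof}
\emph{Step 1: a map of groupoids.} Each move from $M$ to $M'$ identifies $\mathcal G_M$ with the restriction of $\mathcal G_{M'}\times\mathcal R$ to a compact open set of units, as follows. For a reweighting use the identity, and for an added letter use the inclusion. For a deleted letter, remove the first edge from each path which starts there, and record that edge in the $\mathcal R$-coordinate. For a slide of an edge $e$, replace each new edge by the path $ef$ which it represents. This last map is bijective on infinite paths and on groupoids. Indeed $e$ is not a loop, so every groupoid element can be written with neither $\alpha$ nor $\beta$ ending in $e$.

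Give the cylinder of a path $\alpha$ the class $r(\alpha)\in\BF$. All these maps respect classes, and all except reweightings preserve the weights of isotropy elements. Composing them gives an isomorphism $\psi$ from $\mathcal G_E$ onto a restriction of $\mathcal G_F\times\mathcal R$.

Choose $\delta>0$ such that the cost is at most $\log(1+\delta)$, and define
$$g(\omega)=\deg\psi(\omega,1,\sigma\omega)-1,\qquad \Sigma_kg=\sum_{i<k}g\circ\sigma^i.$$
The function $g$ is locally constant and integer valued. If $\sigma^p\omega=\omega$ then $|\Sigma_pg(\omega)|\leq\delta p$. Every path can be closed up by boundedly many edges, so
\begin{equation}\label{sums}
|\Sigma_kg|\leq\delta k+O(1).
\end{equation}

\emph{Step 2: smoothing.} Choose an edge $e$ of $E$ which is avoided by some cycle, and a cycle of length $p$ through $e$. Let $\chi$ be the characteristic function of the cylinder of $e$. For large $m$ put
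$$H=\frac1m\sum_{k<m}\Sigma_kg+3p\delta\,\Sigma_m\chi,\qquad q=g-H+H\circ\sigma.$$
Then $q=\frac1m\Sigma_mg-3p\delta(\chi-\chi\circ\sigma^m)$. By \eqref{sums} we have $|q|\leq\eta$, where $\eta=(2+3p)\delta$. We may assume that $3\eta<\min(1,\eps)$. For $\gamma=(\alpha\omega,|\alpha|-|\beta|,\beta\omega)$, summing along $\alpha$ and $\beta$ gives
\begin{equation}\label{smooth}
\bigl|\deg\psi(\gamma)-\deg\gamma-H(\alpha\omega)+H(\beta\omega)\bigr|\leq\eta(|\alpha|+|\beta|).
\end{equation}

The second summand of $H$ serves to spread out its values. There is a path $\omega$ which contains $e$ at least $m/p-O(1)$ times among its first $m$ edges, and never afterwards. For this path $\Sigma_mq(\omega)\leq-\delta m+O(1)<-1$. Since $H\circ\sigma-H\equiv q \pmod 1$, the values $H(\sigma^i\omega)$ travel all the way around $\R/\Z$ in steps of size at most $\eta$. So the values of $H$ modulo $1$ leave no gap longer than $\eta$.

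\emph{Step 3: rounding.} Extend $\psi$ to $\mathcal G_E\times\mathcal R_d$ by the identity on $\mathcal R_d$, and identify $\mathcal R\times\mathcal R_d$ with $\mathcal R$. Let $W$ be the image of the unit space. Its class in $\BF(tA_F)$ is $d'[1]$. We regard $H$ as a function on $W$, the same on each of the $d$ copies.

Let $\mathcal D$ be the cokernel of $I-tA_F$ over $\Z[t,t^{-1}]$, which is the dimension group of \cite{Kr}. For a compact open set $Z$ and a locally constant $h:Z\to\Z$, define $[Z,h]\in\mathcal D$ additively, a cylinder of $\alpha$ on which $h$ is constant contributing $t^{|\alpha|-h}r(\alpha)$.

For large $\ell$ we can divide $Z$ into cylinders with $|\alpha|-h=\ell$. Then $[Z,h]=t^\ell v$, where the vector $v$ counts these cylinders by range. Increasing $\ell$ by one multiplies $v$ by $A_F$, and two elements of $\mathcal D$ are equal exactly when their vectors eventually agree. The Perron eigenvector of $A_F$, with eigenvalue $\lambda>1$, gives a homomorphism $\pi:\mathcal D\to\R$ with $\pi(t^{-1}z)=\lambda\pi(z)$. If $\pi(z)>0$, the vector of $z$ is eventually positive. We obtain two facts.
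\begin{enumerate}
\item[(A)] If $0<\pi(z)<\pi[Y,h]$, then $z=[Z,h]$ for some clopen $Z\subseteq Y$.
\item[(B)] If $[W,h]=d'[1]$ in $\mathcal D$, then there is a compact open bisection from $W$ onto $F^\infty\times\{1,\dots,d'\}$ whose degree at each $w\in W$ is $-h(w)$.
\end{enumerate}

Put $h_\theta=\lfloor H+\theta\rfloor$ for $\theta\in\R$. The step function $\theta\mapsto\pi[W,h_\theta]$ increases from $0$ to $\infty$. By Step 2 it jumps in every half-open interval of length $\eta$. So for some $\theta$,
$$\pi[W,h_\theta]<\pi(d'[1])<\pi[W,h_{\theta+2\eta}].$$
We have $h_{\theta+2\eta}=h_\theta+1_Y$ for a clopen set $Y$, and for any clopen $Z\subseteq W$,
$$[W,h_\theta+1_Z]=[W,h_\theta]+(t^{-1}-1)[Z,h_\theta].$$
Since $\mathcal D/(1-t)\mathcal D=\BF(tA_F)$, we can write $d'[1]-[W,h_\theta]=(t^{-1}-1)z$. Then $0<\pi(z)<\pi[Y,h_\theta]$. Choose $Z$ by (A), and put $h=h_\theta+1_Z$. Thus
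$$[W,h]=d'[1]\qquad\text{and}\qquad -1<h-H-\theta\leq2\eta.$$

Conjugating $\psi$ by the bisection in (B) gives an isomorphism $\psi':\mathcal G_E\times\mathcal R_d\to\mathcal G_F\times\mathcal R_{d'}$. The degree of $\psi'(\gamma)$ is that of $\psi(\gamma)$, minus the value of $h$ at the range of $\psi(\gamma)$, plus its value at the source. If $\gamma$ lies in the support of a monomial of length $k$, then \eqref{smooth} gives
$$|\deg\psi'(\gamma)-\deg\gamma|\leq 1+2\eta+\eta k.$$
The left side is an integer, so it is at most $1+\eps k$ for every $k\geq0$. Finally, the argument for \eqref{sums} applies equally to the inverse of $\psi'$, and this gives the last assertion.
\end{proof}

For the converse we must treat isomorphisms which need not be monomial. Let $L$ be the Leavitt path algebra of a primitive graph, $R\subseteq L$ its path algebra, and $J\subseteq R$ the ideal generated by the edges. For $a\in L$ and all large $\ell$ we have $aJ^\ell\subseteq R$. If $a$ has no component of negative degree, then also $aJ^\ell\subseteq J^\ell$.

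\begin{lemma}\label{lattice}
If $P$ is a right $R$-module with $(J^\ell)^{\oplus d}\subseteq P\subseteq R^{\oplus d}$, then $P$ is finitely generated projective, and multiplication $P\otimes_RL\to L^{\oplus d}$ is bijective.
\end{lemma}
\begin{proof}
The ring $R$ is hereditary, and $J^\ell=\bigoplus_{|\alpha|=\ell}\alpha R$ has finite codimension. This gives the first claim. Since $L=\bigoplus_{|\alpha|=\ell}\alpha L$, the second claim holds for $(J^\ell)^{\oplus d}$. Since $L=J^\ell L$, the map $(J^\ell)^{\oplus d}\otimes_R L\to P\otimes_R L$ is onto, so it holds for $P$ as well.
\end{proof}

\begin{proposition}\label{necessary}
Let $E,F$ be primitive graphs, $k\geq 1$ and $\eps<1/k$. Suppose that a $K$-algebra isomorphism $\Phi:\M_d(L_K(E))\to\M_{d'}(L_K(F))$ and its inverse are both $(\kappa,\eps)$-graded. Then $E$ and $F$ have the same number of closed paths of length $k$, counted up to rotation.
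\end{proposition}
\begin{proof}
By \cite[Section 4]{AC}, these rotation classes form a basis for the degree $k$ component of $L/[L,L]$, where $L$ is the Leavitt path algebra of the graph. Through the matrix trace, $\Phi$ induces an isomorphism of the two commutator quotients. By symmetry, it suffices to show that this map sends each closed path $\gamma$ of length $k$ into degree $k$.

Put $L=L_K(F)$ and $a=\Phi(\gamma e_{11})$. The components of $a^j$ have degree within $\kappa+\eps kj$ of $kj$, so some power $a^m$ has only positive degrees. For large $\ell$, the module $P=\sum_{j=0}^{m-1}a^j(J^\ell)^{\oplus d'}$ lies in $R^{\oplus d'}$ and is stable under $a$. By Lemma \ref{lattice}, a dual basis of $P$ gives rectangular matrices $p,q$ over $L$ such that $qp=I$ and $b=paq$ has entries in $R$. Then $\tr b\equiv\tr a$ modulo $[L,L]$. Also $b^j=pa^jq$ has degrees within $\eps kj+O(1)$ of $kj$.

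Take a finite dimensional representation $V$ of $R$, and multiply the action of each edge by $t$. This turns $b$ into a matrix over $K[t]$. By the bound on its powers, each nonzero eigenvalue has order at least $k-\eps k$ at $t=0$, and degree at most $k+\eps k$ at $t=\infty$, for any extensions of these two valuations. The trace obeys the same bounds, and $\eps k<1$, so the trace is a multiple of $t^k$. Hence each component of $\tr b$ of degree other than $k$ has trace zero on every $V$.

Such a component lies in $[R,R]$. In degree zero this is seen from the one-dimensional representations at the vertices. In positive degree, let $u$ be a closed path which is not a proper power, and take the representation with one basis vector for each position on $u$. A closed path has trace $1$ on it if it is a rotation of a power of $u$, and trace $0$ otherwise. These traces detect every rotation class.
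\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
Let $K$ be any field, let $E,F$ be primitive graphs, and let $d,d'$ be positive integers. The following are equivalent.
\begin{enumerate}
\item $\det(I-tA_E)=\det(I-tA_F)$, and some isomorphism $K_0(L_K(E))\to K_0(L_K(F))$ sends $d[1]$ to $d'[1]$.
\item For every $\eps>0$ there is a $(1,\eps)$-graded monomial $*$-isomorphism $\M_d(L_K(E))\to\M_{d'}(L_K(F))$ whose inverse is $(\kappa,\eps)$-graded for some $\kappa$.
\item For every $\eps>0$ there is a $K$-algebra isomorphism between these algebras which, along with its inverse, is $(\kappa,\eps)$-graded for some $\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{cheap} and \ref{round} show that (1) implies (2), and (2) clearly implies (3). Assume (3). The condition on $K_0$ holds because the algebras are isomorphic.

Let $o_j$ count the closed paths of length $j$ in a graph which are not proper powers, up to rotation. By Proposition \ref{necessary}, the sums $\sum_{j\mid k}o_j$ agree for $E$ and $F$, for every $k$. So the numbers $o_j$ agree, and hence so do the polynomials $\det(I-tA)=\prod_j(1-t^j)^{o_j}$.
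\end{proof}

We call the two algebras \emph{almost graded isomorphic} when these conditions hold.

\section{Applications to Leavitt algebras and graded $K_0$}\label{applications}

We first return to the question in the Introduction.

\begin{theorem}\label{Leavitt}
Let $\gcd(d,n-1)=\gcd(d',n-1)$. Then $\M_d(L_n)$ and $\M_{d'}(L_n)$ are almost graded isomorphic.

In particular, let $\gcd(d,n-1)=1$ and $m\geq 1$. There are matrices $X_i$ and $Y_i=X_i^*$, $1\leq i\leq n$, which satisfy the Leavitt relations and generate $\M_d(L_n)$, and which have the following property in the grading with $\deg x_i=1$. If $k+l\leq m$, then any product of $k$ of the $X_i$ and $l$ of the $Y_i$ has components only in degrees $k-l-1$, $k-l$ and $k-l+1$.
\end{theorem}
\begin{proof}
We have $K_0(L_n)\cong\Z/(n-1)\Z$ with $[1]\mapsto 1$. The hypothesis says that some automorphism of this group sends $d$ to $d'$, so Theorem \ref{Main} applies. For the second statement take $\eps<1/m$. A nonzero product of at most $m$ generators is a monomial of length at most $m$, and degrees are integers.
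\end{proof}

The case $m=1$ already contains the theorem of \cite{KT}. Since our isomorphisms come from groupoids, for $K=\mathbb C$ they extend to diagonal-preserving isomorphisms $\mathcal O_n\cong\M_d(\mathcal O_n)$, and likewise for the Cuntz--Krieger algebras of the graphs in Theorem \ref{Main}.

A second consequence is an approximate form of Hazrat's conjecture.

\begin{corollary}
Let $E,F$ be primitive graphs. If there is an isomorphism of $\Z[t,t^{-1}]$-modules $K_0^{\mathrm{gr}}(L_K(E))\to K_0^{\mathrm{gr}}(L_K(F))$ which preserves $[1]$, then $L_K(E)$ and $L_K(F)$ are almost graded isomorphic.
\end{corollary}
\begin{proof}
The module $K_0^{\mathrm{gr}}(L_K(E))$ is the cokernel of $I-tA_E$ \cite{Ha}. Its quotient by $1-t$ is $K_0$. After tensoring with $\mathbb Q$, the eigenvalues of $t^{-1}$ on it are the nonzero eigenvalues of $A_E$, with their multiplicities. So condition (1) of Theorem \ref{Main} holds.
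\end{proof}

By \cite{BD}, graded Morita equivalence of these algebras is the same as strong shift equivalence of $A_E$ and $A_F$. The example of \cite{KR} therefore shows that graded $K_0$ does not give an exact classification.

\section{Isomorphisms which change degrees by a bounded amount}\label{bounded}

We finish by showing that both terms of the bound $1+\eps k$ are needed, even for isomorphisms which are not monomial. If $\kappa+\eps<1$, then a $(\kappa,\eps)$-graded isomorphism $L_n\to\M_d(L_n)$ is graded, so $d$ divides a power of $n$ by \cite[Proposition 6.3]{AAP}. Thus the constant $1$ cannot be lowered. The next result determines when $\eps$ can be taken to be zero.

\begin{proposition}
A $K$-algebra isomorphism $L_n\to\M_d(L_n)$ which is $(\kappa,0)$-graded for some $\kappa$ exists if and only if $d$ is congruent modulo $n-1$ to a positive divisor of a power of $n$.
\end{proposition}
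\begin{proof}
Let $r$ be such a divisor. There is a graded isomorphism $L_n\to\M_r(L_n)$ by \cite[Proposition 6.3]{AAP}. Follow it by conjugation with an invertible $d\times r$ matrix over $L_n$, which changes degrees by a bounded amount.

Conversely, let $\Phi$ be $(\kappa,0)$-graded, with $\kappa\in\N$. Here $R$ is the free algebra on $y_1,\dots,y_n$. We use Lewin's formula \cite{Lw}: a submodule of finite codimension $c$ in $R^{\oplus d}$ is free of rank $d+(n-1)c$.

The images of the words of length $\kappa+1$ in the $y_i$ have only positive degrees. Hence there is $\ell$ such that $\Phi(w)(J^\ell)^{\oplus d}\subseteq R^{\oplus d}$ for all words $w$. Put
$$P=\{v\in (J^\ell)^{\oplus d}\ :\ \Phi(w)v\in (J^{\ell+|w|})^{\oplus d}\text{ for all words }w\}.$$
This right $R$-module contains $(J^{\ell+\kappa})^{\oplus d}$, so it is free of some rank $r\equiv d \pmod{n-1}$.

For $v\in P$, write $\Phi(y_i)v=\sum_jv_jy_j$ with $v_j\in (J^\ell)^{\oplus d}$. Each $\Phi(w)v_j$ has entries in $R$, and $\sum_j\Phi(w)v_jy_j$ has entries in $J^{\ell+|w|+1}$. Hence $v_j\in P$, and so $\Phi(y_i)P\subseteq PJ$. By Lemma \ref{lattice}, a basis of $P$ is a basis of $L_n^{\oplus d}$. In this basis $\Phi$ becomes an isomorphism $\Psi:L_n\to\M_r(L_n)$ with $\Psi(y_i)\in\M_r(J)$.

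The Leavitt relations show that $\sum_i\Psi(y_i)R^{\oplus r}$ is free of rank $nr$ and contains $(J^m)^{\oplus r}$ for large $m$. By Lewin's formula it has codimension $r$ in $R^{\oplus r}$, so it equals $J^{\oplus r}$. By induction,
$$\M_r(J^{j+1})=\bigoplus_{|w|=j}\Psi(w)\M_r(J).$$
Suppose that $a=\sum_{|w|=j}wa_w\in J^j$ and $\Psi(a)\in\M_r(J^{j+1})$. Then each $\Psi(a_w)$ lies in $\M_r(J)$, so each $a_w$ has zero constant term, and $a\in J^{j+1}$. It follows that $R\cap\Psi^{-1}(\M_r(J^k))=J^k$ for all $k$.

For large $k$ we have $\Psi^{-1}(e_{ij})J^k\subseteq R$ for all $i,j$, and therefore $\Psi^{-1}(e_{ij})J^k\subseteq J^k$. So $J^k/J^{k+1}$ is a unital $\M_r(K)$-module. Its dimension is $n^k$, and hence $r$ divides $n^k$.
\end{proof}

Thus every isomorphism $L_5\to\M_3(L_5)$ changes degrees by unbounded amounts, although the rate of change can be made as small as we please.

One refinement is not settled here. In Theorem \ref{Main} the additive constant $1$ can be achieved for the isomorphism or, by symmetry, for its inverse. We do not know whether it can always be achieved for both at once.

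\begin{thebibliography}{99}

\bibitem{AAP} G. Abrams, P. N. \'Anh, E. Pardo, \emph{Isomorphisms between Leavitt algebras and their matrix rings}, J. Reine Angew. Math. \textbf{624} (2008), 103--132.

\bibitem{AAS} G. Abrams, P. Ara, M. Siles Molina, \emph{Leavitt Path Algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{ALPS} G. Abrams, A. Louly, E. Pardo, C. Smith, \emph{Flow invariants in the classification of Leavitt path algebras}, J. Algebra \textbf{333} (2011), 202--231.

\bibitem{AC} P. Ara, G. Corti\~nas, \emph{Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2629--2639.

\bibitem{BD} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{BBG} M. Boyle, J. Buzzi, R. G\'omez, \emph{Almost isomorphism for countable state Markov shifts}, J. Reine Angew. Math. \textbf{592} (2006), 23--47.

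\bibitem{BW} M. Boyle, J. B. Wagoner, \emph{Positive algebraic K-theory and shifts of finite type}, in Modern Dynamical Systems and Applications, Cambridge Univ. Press, 2004, 45--66.

\bibitem{CS} L. O. Clark, A. Sims, \emph{Equivalent groupoids have Morita equivalent Steinberg algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 2062--2075.

\bibitem{DM} W. Dicks, C. Mart\'inez-P\'erez, \emph{Isomorphisms of Brin--Higman--Thompson groups}, Israel J. Math. \textbf{199} (2014), 189--218.

\bibitem{Fr} J. Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 53--66.

\bibitem{Go} R. Gorazd, \emph{Gluing diagrams part 1: A constructive solution for the Higman--Thompson group isomorphism problem}, arXiv:2605.02889.

\bibitem{Ha} R. Hazrat, \emph{The graded Grothendieck group and the classification of Leavitt path algebras}, Math. Ann. \textbf{355} (2013), 273--325.

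\bibitem{Hu} D. Huang, \emph{Automorphisms of Bowen--Franks groups of shifts of finite type}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1113--1137.

\bibitem{KT} H. V. Khanh, N. M. Thanh, \emph{Isomorphisms between Leavitt algebras and their matrix rings with degree bounds on generating matrices}, arXiv:2611.35371.

\bibitem{KR} K. H. Kim, F. W. Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. \textbf{149} (1999), 545--558.

\bibitem{Kr} W. Krieger, \emph{On dimension functions and topological Markov chains}, Invent. Math. \textbf{56} (1980), 239--250.

\bibitem{Le} W. G. Leavitt, \emph{The module type of a ring}, Trans. Amer. Math. Soc. \textbf{103} (1962), 113--130.

\bibitem{Lw} J. Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. \textbf{145} (1969), 455--465.

\end{thebibliography}

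\end{document}
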